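\documentclass[11pt,reqno]{amsart}

\usepackage[letterpaper,margin=0.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\EllK}{\mathsf K}

\title[A Hermitian model for the Scottish flag]{A Hermitian Model for
Almost Mathieu Matrices with Unimodular Coupling and a Short Proof of the
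Scottish Flag Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For \(N\ge3\), let \(A\) be the \(N\times N\) almost Mathieu matrix of
frequency \(1/N\) whose hopping term carries a phase \(\e^{i\varphi}\).
Becker and Oltman proved that the zeros of its Chambers polynomial, the
eigenvalues of the periodic matrix for even \(N\) and potential phase zero,
and the eigenvalues of the Scottish flag matrix all lie on two perpendicular
lines. We give a short proof of these theorems. For suitable phases and
boundary conditions, \(\e^{-i\varphi}A^2\) has the same characteristic
polynomial as one explicit Hermitian matrix, in which \(\varphi\) enters only
through a factor \(\cos\varphi\) on the diagonal. The construction is the
same for all \(N\) and \(\varphi\). It also gives a short derivation of the
limiting eigenvalue distribution, with the \(\cO(N^{-1})\) rate for
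polynomial moments.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

Fix \(N\ge3\), real numbers \(\varphi,\vartheta,\kappa\), and
\(\tau:=\e^{i\kappa}\). The twisted shift on \(\C^N\) is given by
\(S_\tau e_j=e_{j+1}\) for \(0\le j<N-1\) and \(S_\tau e_{N-1}=\tau e_0\),
and we abbreviate \(S:=S_1\). This paper concerns the matrices
\[
 A=A_N^\tau(\varphi,\vartheta):=\e^{i\varphi}\frac{S_\tau+S_\tau^{-1}}2+D,
 \qquad
 D:=\diag(\cos x_j)_{j\in\Z/N\Z},
 \qquad
 x_j:=\frac{2\pi j}N+\vartheta .
\]
The best-known example is the Scottish flag matrix
\(B_N:=S-S^{-1}+2\diag(\sin(2\pi j/N))\) of Trefethen and Chapman
\cite{TC04}, whose computed eigenvalues fall on the two diagonals of the
complex plane. It belongs to the family because
\(G:=\diag(1,i,\ldots,i^{N-1})\) satisfies \(G^{-1}SG=-iS_{i^N}\), so that
\begin{equation}\label{eq:flag}
 -G^{-1}B_NG=2A_N^{i^N}(\pi/2,\pi/2).
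\end{equation}

Becker and Oltman \cite{BO26} turned this numerical observation into a
theorem and extended it to every coupling angle \(\varphi\). Subsequent work
of Klopp and Oltman \cite{KO26} on general nonreal couplings, and of Shapiro
\cite{Sh26} on slowly varying complex potentials, describes spectra
asymptotically as \(N\to\infty\) by complex WKB methods. For the exact
statements at finite \(N\), the proof in \cite{BO26} is the only one we know.
Our purpose is to give a simpler one. Theorem~\ref{thm:model} is the new
ingredient. Theorems~\ref{thm:cross}--\ref{thm:limit} are the main results
of \cite{BO26}, and we deduce them from it without using any statement of
that paper.

\subsection{Perpendicular lines and a Hermitian matrix}

For \(\alpha\in\R\), let
\(\cX_\alpha:=\e^{i\alpha}\R\cup\e^{i(\alpha+\pi/2)}\R\). A number \(z\)
belongs to \(\cX_{\varphi/2}\) exactly when \(\e^{-i\varphi}z^2\) is real. We
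therefore look for a Hermitian matrix with the eigenvalues
\(\e^{-i\varphi}z^2\).

\begin{theorem}\label{thm:model}
Let \(N\ge3\) and \(\varphi\in\R\), and assume that
\begin{equation}\label{eq:hyp}
 \tau=\e^{iN\vartheta}
 \qquad\text{and}\qquad
 \vartheta\in\frac\pi2+\frac\pi N\Z .
\end{equation}
Then \(\e^{-i\varphi}A^2\) has the same characteristic polynomial as a
Hermitian cyclic tridiagonal matrix \(H\) with
\begin{equation}\label{eq:H-entries}
 H_{j,j}=2\cos\varphi\,\cos^2x_j,
 \qquad
 |H_{j+1,j}|^2=\cos x_j\,\cos x_{j+1}\,\cos^2\Bigl(x_j+\frac\pi N\Bigr).
\end{equation}
In particular, \(\spec A\subset\cX_{\varphi/2}\).
\end{theorem}

Condition \eqref{eq:hyp} covers both situations in the next theorem.

\begin{theorem}[{\cite[Theorem~1.1 and Corollary~1.4]{BO26}}]\label{thm:cross}
If \(N\ge4\) is even, \(\varphi\in\R\), and \(\vartheta\in2\pi\Z/N\), then
every eigenvalue \(z\) of \(A_N^1(\varphi,\vartheta)\) lies in
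\(\cX_{\varphi/2}\) and satisfies
\begin{equation}\label{eq:radii}
 |z|\le2|\cos(\varphi/2)|\ \text{ if }z\in\e^{i\varphi/2}\R,
 \qquad
 |z|\le2|\sin(\varphi/2)|\ \text{ if }z\in\e^{i(\varphi/2+\pi/2)}\R .
\end{equation}
Moreover, \(\spec B_N\subset\cX_{\pi/4}\) for every \(N\ge3\).
\end{theorem}

\subsection{Chambers' formula and the central polynomial}

Changing \(\vartheta\) or \(\tau\) adds a constant to the characteristic
polynomial. The part that does not change has its zeros on the two lines in
every dimension.

\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{BO26}}]\label{thm:central}
Let \(\varphi\in\R\) and \(N=2\ell+\varepsilon\ge3\), where
\(\varepsilon\in\{0,1\}\). There is a monic polynomial \(Q_{N,\varphi}\)
such that, for all \(\vartheta\) and \(\tau=\e^{i\kappa}\),
\begin{equation}\label{eq:chambers}
 \det\bigl(zI-A_N^\tau(\varphi,\vartheta)\bigr)
 =Q_{N,\varphi}(z)-2^{1-N}\bigl(\cos(N\vartheta)+\e^{iN\varphi}\cos\kappa\bigr).
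\end{equation}
It has the form
\begin{equation}\label{eq:R}
 Q_{N,\varphi}(z)=\e^{i\ell\varphi}z^\varepsilon
 R_{N,\varphi}\bigl(\e^{-i\varphi}z^2\bigr),
\end{equation}
where \(R_{N,\varphi}\in\R[t]\) is monic of degree \(\ell\) and has only real
zeros. Every zero of \(Q_{N,\varphi}\) lies in \(\cX_{\varphi/2}\) and
satisfies \eqref{eq:radii}. These zeros are the eigenvalues of
\(A_N^\tau(\varphi,\vartheta)\) whenever
\(\cos(N\vartheta)+\e^{iN\varphi}\cos\kappa=0\), for instance when
\((\vartheta,\tau)=(\pi/(2N),i)\).
\end{theorem}

\subsection{The distribution along the lines}

Let \(\EllK(b):=\int_0^{\pi/2}(1-b^2\sin^2\beta)^{-1/2}\,d\beta\). For
\(\varphi\in[-\pi,\pi]\), put \(a_+:=\cos(|\varphi|/2)\),
\(a_-:=\sin(|\varphi|/2)\), and
\[
 g_\pm(r):=\frac1{\pi^2}\EllK\Bigl(\sqrt{a_\pm^2-r^2/4}\Bigr)
 \quad\text{for }|r|<2a_\pm,
 \qquad
 g_\pm(r):=0\quad\text{otherwise}.
\]
Let \(\mu_\varphi\) be the measure on \(\cX_{\varphi/2}\) with density
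\(g_+(r)\) at \(\e^{i\varphi/2}r\) and density \(g_-(r)\) at
\(\e^{i(\varphi/2+\pi/2)}r\), where \(r\in\R\).

\begin{theorem}[{cf.\ \cite[Theorem~1.5 and Corollary~4.8]{BO26}}]\label{thm:limit}
Fix \(\varphi\in[-\pi,\pi]\). For each \(N\ge3\), choose any
\((\vartheta,\tau)\) satisfying \eqref{eq:hyp}, and let
\(\mu_N:=N^{-1}\sum_{z\in\spec A}\delta_z\), with algebraic multiplicity.
Then \(\mu_N\) converges weakly to \(\mu_\varphi\), and every polynomial
\(F\) satisfies
\begin{equation}\label{eq:rate}
 \int F(z,\bar z)\,d\mu_N=\int F(z,\bar z)\,d\mu_\varphi+\cO_F(N^{-1}).
\end{equation}
The densities \(g_+\) and \(g_-\) have masses \(1-|\varphi|/\pi\) and
\(|\varphi|/\pi\).
\end{theorem}

The cases stated in \cite{BO26} are \(A_N^1(\varphi,0)\) for even \(N\) and
\(-B_N/2\) for all \(N\).

\subsection*{Organization}
\begin{itemize}
\item Sections~\ref{sub:basis}--\ref{sub:signs} prove
Theorems~\ref{thm:model} and~\ref{thm:cross}.
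\item Section~\ref{sub:central} proves Theorem~\ref{thm:central}.
\item Section~\ref{sec:distribution} proves Theorem~\ref{thm:limit}.
\end{itemize}
We do not revisit the finer results of \cite[Section~3]{BO26} on
multiplicities, Jordan blocks, and eigenvalues off the two lines.

\subsection*{Connection to the original proof}
Becker and Oltman write \(A\) as a cyclic tridiagonal matrix with zero
diagonal. They reduce the cycle to paths in two different ways: by folding
along a reflection for the even periodic matrix, and by tuning \(\vartheta\)
until an edge opens for \(Q_{N,\varphi}\). Each path is cut at its vanishing
edges, symmetrized with complex square roots, and squared. Of the two
resulting Gram matrices they select the one that avoids a sign change, whose
position moves with \(\varphi\). The Scottish flag matrix is reached through
Chambers' formula, by one route for even \(N\) and by the other for odd
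\(N\). The limit theorem then has to follow all these blocks, and odd \(N\)
needs a second argument.

We keep three ideas from \cite{BO26}: the zero-diagonal form (for which the
authors thank Shengtong Zhang), squaring, and the use of diagonal
similarities. The zero-diagonal form is a finite version of the chiral gauge;
see \cite{WZ94,BJK}. The rest is replaced by one identity,
Proposition~\ref{prop:product}, which we read in the \emph{original} basis.
There the only signs are those of \(\cos x_j\). They do not depend on
\(\varphi\), and the matrix decouples by itself wherever they change. No
folding, edge opening, or choice of a block is needed, and the Scottish flag
theorem needs neither Chambers' formula nor the parity of \(N\).

The identity comes from exchanging linear factors between opposite hopping
coefficients. This move was suggested by the Weyl group symmetries of quantum
curves \cite{KMN19}, although no result of that theory is used.

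\section{Spectra on two lines}\label{sec:lines}

Put \(\lambda:=\e^{i\varphi}\) and \(\omega:=\e^{2\pi i/N}\). We use the
unitary matrices
\[
 U:=\diag(\e^{ix_j}),\qquad V:=S_\tau,\qquad W:=U^*V,
\]
and the Hermitian matrices
\[
 D=\frac{U+U^*}2,\qquad
 P:=2\cos\varphi+W+W^*,\qquad
 T:=\frac{UP+PU^*}2 .
\]
The definitions give
\begin{equation}\label{eq:factor}
 2A=U(1+\lambda W)+(1+\lambda W^*)U^*,
 \qquad
 \lambda P=(1+\lambda W)(1+\lambda W^*).
\end{equation}
Also \(UV=\omega VU\), and hence \(WU=\omega^{-1}UW\).

\subsection{The chiral basis}\label{sub:basis}

Assume \(\tau=\e^{iN\vartheta}\). Then \(W\) is a weighted cyclic shift whose
weights have product \(\tau\prod_j\e^{-ix_j}=(-1)^{N-1}\). Its eigenvalues
are therefore the \(N\) distinct roots of \(w^N=(-1)^{N-1}\), namely
\[
 w_k:=-\e^{-(2k+1)\pi i/N},
 \qquad\text{and these satisfy}\qquad
 \overline{w_k}=w_{-k-1}.
\]
Choose a unit vector \(v_0\) with \(Wv_0=w_0v_0\), and let \(v_k:=U^kv_0\)
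for \(k\in\Z\). Then \(Wv_k=w_kv_k\) and \(v_{k+N}=\tau v_k\), and
\(v_0,\ldots,v_{N-1}\) is an orthonormal basis. In terms of the
\(N\)-periodic sequences
\[
 f_k:=1+\lambda w_k,\qquad \rho_k:=f_kf_{-k-1},
\]
formula \eqref{eq:factor} gives \(\lambda Pv_k=\rho_kv_k\) and
\begin{equation}\label{eq:action}
 2Av_k=f_kv_{k+1}+f_{-k}v_{k-1},\quad
 2\lambda Tv_k=\rho_kv_{k+1}+\rho_{k-1}v_{k-1},\quad
 2Dv_k=v_{k+1}+v_{k-1}.
\end{equation}

\subsection{The square as a product of two Hermitian matrices}
\label{sub:product}

\begin{proposition}\label{prop:product}
If \(\tau=\e^{iN\vartheta}\), then \(\lambda^{-1}A^2\) and \(DT\) have the
same characteristic polynomial.
\end{proposition}

\begin{proof}
By continuity in \(\varphi\), we may assume that no \(f_k\) vanishes. From
\eqref{eq:action},
\begin{align*}
 4A^2v_k
 &=f_kf_{k+1}\,v_{k+2}+(\rho_k+\rho_{k-1})v_k+f_{-k}f_{1-k}\,v_{k-2},\\
 4\lambda DTv_k
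 &=f_kf_{-k-1}\,v_{k+2}+(\rho_k+\rho_{k-1})v_k+f_{-k}f_{k-1}\,v_{k-2}.
\end{align*}
Choose nonzero numbers \(\gamma_k\), \(k\in\Z/N\Z\), such that
\begin{equation}\label{eq:gamma}
 \gamma_{k+1}f_k=\gamma_{k-1}f_{-k}.
\end{equation}
This recursion closes up if \(\prod f_{-k}/f_k=1\) along each orbit of
\(k\mapsto k+2\) in \(\Z/N\Z\). That is the case, because an orbit containing
\(k\) also contains \(-k=k-2k\).

Define \(\Gamma v_k:=\gamma_kv_k\). Equation \eqref{eq:gamma} at \(k+1\) and
at \(k-1\) reads
\[
 \gamma_{k+2}f_{k+1}=\gamma_kf_{-k-1},
 \qquad
 \gamma_{k-2}f_{1-k}=\gamma_kf_{k-1}.
\]
Hence \(\Gamma A^2v_k=\lambda DT\,\Gamma v_k\), term by term, and the two
matrices are similar.
\end{proof}

\subsection{The zeros of the cosine}\label{sub:signs}

If \(D\) were positive, \(DT\) would be similar to the Hermitian matrix
\(D^{1/2}TD^{1/2}\). The second condition in \eqref{eq:hyp} makes the signs
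of \(D\) harmless.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We return to the basis \((e_j)\). Since
\[
 T=2\cos\varphi\,D+\tfrac12(V+U^*VU^*)+\tfrac12(V+U^*VU^*)^*,
\]
the matrix \(T\) is cyclic tridiagonal, with
\begin{equation}\label{eq:T-entries}
 T_{j,j}=2\cos\varphi\cos x_j,
 \qquad
 |T_{j+1,j}|=\tfrac12\bigl|1+\e^{-i(x_j+x_{j+1})}\bigr|
 =\Bigl|\cos\Bigl(x_j+\frac\pi N\Bigr)\Bigr| .
\end{equation}
As \(XY\) and \(YX\) always have the same characteristic polynomial, so do
\(DT\) and
\begin{equation}\label{eq:H}
 H:=\sgn(D)\,|D|^{1/2}\,T\,|D|^{1/2}.
\end{equation}
The entries of \(H\) are
\(\sgn(\cos x_j)\,|\cos x_j\cos x_l|^{1/2}\,T_{j,l}\). Thus \(H\) is
Hermitian and satisfies \eqref{eq:H-entries}, provided that
\(T_{j+1,j}=0\) whenever \(\cos x_j\cos x_{j+1}<0\).

For such a \(j\), the cosine has a zero strictly between \(x_j\) and
\(x_j+2\pi/N\). By \eqref{eq:hyp}, all its zeros lie in
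\(x_j+\frac\pi N\Z\). This zero is therefore the midpoint \(x_j+\pi/N\), and
\eqref{eq:T-entries} gives \(T_{j+1,j}=0\). Proposition~\ref{prop:product}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Condition \eqref{eq:hyp} holds when \(N\) is even, \(\tau=1\), and
\(\vartheta\in2\pi\Z/N\). It also holds for every \(N\) at the point
\((\vartheta,\tau)=(\pi/2,i^N)\) of \eqref{eq:flag}. Both inclusions are thus
cases of Theorem~\ref{thm:model}.

For arbitrary \(\vartheta\) and \(\tau\), pairing \(Ay=zy\) with the unit
eigenvector \(y\) gives \(z=a+\lambda b\) with \(a,b\in[-1,1]\). Hence
\begin{equation}\label{eq:box}
 |\Re(\e^{-i\varphi/2}z)|\le2|\cos(\varphi/2)|,
 \qquad
 |\Im(\e^{-i\varphi/2}z)|\le2|\sin(\varphi/2)|,
\end{equation}
which implies \eqref{eq:radii}.
\end{proof}

\subsection{The central polynomial}\label{sub:central}

Formula \eqref{eq:chambers} goes back to Chambers \cite{Ch65} in the
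self-adjoint case. We first repeat the standard symmetry argument for it, and
then apply Theorem~\ref{thm:model}.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Put \(\Omega:=\diag(\omega^j)\), \(\xi:=\e^{i\vartheta}\), and
\(\eta:=\e^{i\kappa/N}\). Conjugation by \(\diag(\eta^j)_{0\le j<N}\) turns
\(S_\tau\) into \(\eta S\), so
\[
 \det(zI-A)=\det\Bigl(zI-\tfrac12(\xi\Omega+\xi^{-1}\Omega^{-1})
 -\tfrac\lambda2(\eta S+\eta^{-1}S^{-1})\Bigr).
\]
This is a combination of monomials \(\xi^m\eta^n\) with \(|m|+|n|\le N\).
Conjugating by \(S\) and by \(\Omega\) shows that it is invariant under
\(\xi\mapsto\omega\xi\) and under \(\eta\mapsto\omega\eta\). Only \(1\),
\(\xi^{\pm N}\), and \(\eta^{\pm N}\) can therefore occur. The coefficients
of \(\xi^{\pm N}\) and \(\eta^{\pm N}\) are
\(\det(-\Omega^{\pm1}/2)=-2^{-N}\) and
\(\det(-\lambda S^{\pm1}/2)=-2^{-N}\lambda^N\). Calling the remaining
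coefficient \(Q_{N,\varphi}(z)\), we obtain \eqref{eq:chambers}.

Changing the signs of \(z\), \(\xi\), and \(\eta\) multiplies the determinant
by \((-1)^N\), so \(Q_{N,\varphi}\) has the parity of \(N\). Thus
\eqref{eq:R} defines a monic polynomial \(R=R_{N,\varphi}\in\C[t]\) of degree
\(\ell\). We claim that its zeros are real.

If \(N\) is odd, \eqref{eq:hyp} forces \(\cos(N\vartheta)=\cos\kappa=0\).
Then \(Q_{N,\varphi}(z)=\det(zI-A)\), and Theorem~\ref{thm:model} gives the
claim.

If \(N\) is even, both \((\vartheta,\tau)=(0,1)\) and \((\pi/N,-1)\) satisfy
\eqref{eq:hyp}. By Theorem~\ref{thm:model} and \eqref{eq:chambers}, the
polynomials \(R-c\) and \(R+c\) have only real zeros, where
\(c:=2^{2-N}\cos(\ell\varphi)\). Suppose that \(R(t)=0\) with \(t\notin\R\),
so that \(c\ne0\). The logarithmic derivative of either polynomial at \(t\)
is a sum \(\sum_{n=1}^{\ell}(t-r_n)^{-1}\) with \(r_n\in\R\), so its
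imaginary part has the sign of \(-\Im t\). But the two logarithmic
derivatives are \(-R'(t)/c\) and \(R'(t)/c\), a contradiction.

Hence \(R\) has only real zeros and, being monic, real coefficients. The
zeros of \(Q_{N,\varphi}\) thus lie in \(\cX_{\varphi/2}\). By
\eqref{eq:chambers} they are the eigenvalues of \(A_N^i(\varphi,\pi/(2N))\),
so \eqref{eq:box} gives \eqref{eq:radii}.
\end{proof}

\begin{remark}
Two further facts can be read off from \(H\) under \eqref{eq:hyp}. First,
\(H-2\cos\varphi\,D^2\) does not depend on \(\varphi\). By the min--max
principle, the real numbers \(\e^{-i\varphi}z^2\), \(z\in\spec A\), listed in
increasing order, are nondecreasing functions of \(\cos\varphi\). Second, at
least one off-diagonal entry in \eqref{eq:H-entries} vanishes, and at
\(\varphi=\pi/2\) so does the diagonal. Conjugation by alternating signs then
turns \(H\) into \(-H\). Since \(\det(zI-A)\) has the parity of \(N\), this
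recovers the quartic factorization
\(\det(zI-B_N)=z^r\prod_n(z^4+\sigma_n)\), with \(\sigma_n>0\) and some
\(r\ge0\), found in \cite{BO26}.
\end{remark}

\section{The eigenvalue distribution in the limit}\label{sec:distribution}

Assume \eqref{eq:hyp}, and put \(p(u):=2\cos\varphi-2\cos u\). In the basis
\((v_k)\), the matrix \(P\) is diagonal with entries
\(p_k:=p((2k+1)\pi/N)\). We need one trace estimate of
Kac--Murdock--Szeg\H{o} type \cite{KMS53}, which we prove directly.

\begin{lemma}\label{lem:trace}
Let \(m\ge1\) be an integer, and let \(h(t)=t^m\) or \(h(t)=t^{m-1}|t|\).
Then
\[
 \frac1N\tr h(H)
 =\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi h\bigl(p(u)\cos^2\alpha\bigr)
 \,d\alpha\,du+\cO_m(N^{-1}).
\]
\end{lemma}

\begin{proof}
Write \(X\approx Y\) if \(\|X-Y\|=\cO(N^{-1})\) in operator norm. For cyclic
band matrices of bounded width, norm bounds can be checked entry by entry.

Since \(p_{k+1}-p_k=\cO(N^{-1})\), we have \(UP\approx PU\), and hence
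\(T\approx DP\approx PD\). By \eqref{eq:H},
\[
 H\approx|D|^{3/2}P|D|^{1/2}\approx|D|\,P\,|D| .
\]
The second step holds because \(P\) is cyclic tridiagonal in the basis
\((e_j)\), and \(|\cos x_j\cos x_l|^{1/2}=|\cos x_l|+\cO(N^{-1})\) for
neighbouring \(j,l\). The Hermitian matrices \(|D|P|D|\) and \(L:=DPD\) both
have the eigenvalues of \(PD^2\). By the min--max principle, the ordered
eigenvalues of \(H\) and \(L\) differ by \(\cO(N^{-1})\), so
\(\tr h(H)=\tr h(L)+\cO(1)\).

We next show that \(|L|\approx D|P|D\). We have
\[
 L^2-(D|P|D)^2=D\bigl(PD^2P-|P|D^2|P|\bigr)D .
\]
In the basis \((v_k)\), the middle factor has entries
\((p_kp_l-|p_kp_l|)(D^2)_{k,l}\). Such an entry vanishes unless \(k,l\) are
at cyclic distance at most two and \(p_kp_l<0\), and then
\(|p_k|+|p_l|=|p_k-p_l|=\cO(N^{-1})\). The displayed difference therefore has
norm \(\cO(N^{-2})\). It remains to apply the standard inequality
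\(\|X-Y\|^2\le\|X^2-Y^2\|\) for \(X,Y\ge0\). (If \(y\) is a unit eigenvector
of \(X-Y\) with eigenvalue \(s\), then \(y^*(X^2-Y^2)y=s\,y^*(X+Y)y\), and
\(y^*(X+Y)y\ge|s|\).)

Thus \(h(L)\approx L^{m-1}D\widetilde PD\), with \(\widetilde P=P\) or
\(\widetilde P=|P|\) according to the choice of \(h\). Since
\(DL^{m-1}D\approx D^{2m}P^{m-1}\), cyclicity of the trace gives
\[
 \tr h(H)=\tr\bigl(D^{2m}h(P)\bigr)+\cO(1).
\]
For \(N>2m\), \eqref{eq:action} shows that every diagonal entry of \(D^{2m}\)
in the basis \((v_k)\) equals
\(4^{-m}\binom{2m}m=\frac1\pi\int_0^\pi\cos^{2m}\alpha\,d\alpha\). As
\(h\circ p\) is Lipschitz, even, and \(2\pi\)-periodic, the Riemann sum
\(\frac1N\sum_kh(p_k)\) equals \(\frac1\pi\int_0^\pi h(p(u))\,du\) up to
\(\cO(N^{-1})\). The lemma follows because
\(h(t)\cos^{2m}\alpha=h(t\cos^2\alpha)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let \(\mu\) be the image of the uniform probability measure on \([0,\pi]^2\)
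under
\[
 (u,\alpha)\longmapsto\e^{i\varphi/2}\sqrt{p(u)}\,\cos\alpha,
\]
where \(\sqrt p:=i\sqrt{|p|}\) for \(p<0\). Both \(\mu\) and \(\mu_N\) are
carried by \(\cX_{\varphi/2}\cap\{|z|\le2\}\) and are invariant under
\(z\mapsto-z\). For \(\mu_N\), the invariance follows from
Section~\ref{sub:central}: the polynomial \(\det(zI-A)\) is even when \(N\)
is even, and equals the odd polynomial \(Q_{N,\varphi}\) when \(N\) is odd.

Put \(\zeta:=\e^{-i\varphi/2}z\) and \(t:=\zeta^2\). Monomials of odd degree
in \(\zeta,\bar\zeta\) have integral zero for both measures. On
\(\cX_{\varphi/2}\) we have \(\bar\zeta^2=t\) and \(\zeta\bar\zeta=|t|\), so
a monomial of degree \(2m\ge2\) equals \(t^m\) or \(t^{m-1}|t|\). By
Theorem~\ref{thm:model} and Lemma~\ref{lem:trace}, \eqref{eq:rate} holds with
\(\mu\) in place of \(\mu_\varphi\). The Stone--Weierstrass theorem then
gives weak convergence to \(\mu\).

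It remains to identify \(\mu\). The range \(u>|\varphi|\) is mapped to the
line \(\e^{i\varphi/2}\R\), and the range \(u<|\varphi|\) to the
perpendicular line. This gives the two masses. Set \(y:=\pi-u\) in the first
range and \(y:=u\) in the second, so that
\(|p(u)|=4(a_\pm^2-\sin^2(y/2))\). For fixed \(u\), the coordinate
\(r=\sqrt{|p(u)|}\cos\alpha\) has density \(\pi^{-1}(|p(u)|-r^2)^{-1/2}\) on
\(r^2<|p(u)|\). The density of \(\mu\) on the corresponding line therefore
vanishes for \(|r|\ge2a_\pm\). For \(0<|r|<2a_\pm\) and
\(b:=(a_\pm^2-r^2/4)^{1/2}\), it equals
\[
 \frac1{\pi^2}\int_0^{2\arcsin b}\frac{dy}{2\sqrt{b^2-\sin^2(y/2)}}
 =\frac{\EllK(b)}{\pi^2},
\]
by the substitution \(\sin(y/2)=b\sin\beta\), which is also the last step in
\cite{BO26}. Hence \(\mu=\mu_\varphi\).
\end{proof}

\end{document}
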